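\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Irregular subgraphs with polylogarithmic error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $m(H,k)$ for the number of vertices of degree $k$ in $H$. Alon and Wei conjectured that every $d$-regular graph on $n$ vertices has a spanning subgraph $H$ with $|m(H,k)-\frac{n}{d+1}|\le 2$ for all $0\le k\le d$. Ma and Xie proved this with $2d^2$ in place of $2$, also for multigraphs.

We reduce the error to $O(\mu\log^3 d)$ for every $d$-regular multigraph with edge multiplicities at most $\mu$, with no restriction on $n$. For simple graphs, and for multigraphs of bounded multiplicity, this is an exponential improvement. The main ingredient is a bound on cumulative degree counts that holds for all regular multigraphs and is proved by nesting local adjustments. We also disprove the multigraph strengthening of the Alon--Wei conjecture proposed by Ma and Xie.
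\end{abstract}

\section{Introduction}
Our multigraphs have no loops, and a graph is a multigraph without parallel edges. The \emph{multiplicity} of a multigraph is the largest number of edges joining one pair of vertices. We write $m(H,k)$ for the number of vertices of degree $k$ in $H$.

A spanning subgraph of a $d$-regular graph has only $d+1$ degrees available. Alon and Wei asked whether these can always be used almost equally often.

\begin{conjecture}[Alon--Wei \cite{AW}]\label{conj}
Every $d$-regular graph on $n$ vertices has a spanning subgraph $H$ with
\[
\Big|m(H,k)-\frac{n}{d+1}\Big|\le 2\qquad\text{for all }0\le k\le d.
\]
\end{conjecture}

The problem is a relative of irregularity strength, the least $s$ for which some edge weighting from $\{1,\dots,s\}$ gives all vertices distinct weighted degrees. Faudree and Lehel \cite{FL} conjectured that $s\le n/d+O(1)$ for $d$-regular graphs with $d\ge2$, and Deng \cite{Deng} has recently proved this. An edge weighting is a subgraph of a multigraph, so multigraphs are the natural common setting for the two problems.

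Most work on Conjecture~\ref{conj} starts from a random subgraph introduced by Frieze, Gould, Karo\'nski and Pfender \cite{FGKP}. After results of Alon and Wei \cite{AW} and of Fox, Luo and Pham \cite{FLP}, Montgomery, Pokrovskiy and Sudakov \cite{MPS} obtained the error $o(n/d)$ whenever $d=o(n)$. The random subgraph itself has error $O(\sqrt{(n/d)\log d})$ when $d\to\infty$ and $\log d=o(n/d)$ \cite{Rand}. Cao, Tang and Wu \cite{CTW} proved the conjecture for large $n$ and $d\le n^{1/12-\varepsilon}$. These results concern simple graphs. Ma and Xie \cite{MX} introduced deterministic local adjustments and obtained the error $2d^2$ for all regular multigraphs. They also settled the cubic case, as did Lu\v{z}ar, Przyby{\l}o and Sot\'ak \cite{LPS}. Taken together, these bounds still allow a polynomial error: about $n^{2/5}$ for simple graphs of degree $n^{1/5}$.

Our main result makes the error polylogarithmic throughout the range of $n$ and $d$.

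\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for $d\ge2$, every $d$-regular multigraph on $n$ vertices with multiplicity at most $\mu$ has a spanning subgraph $H$ with
\[
\Big|m(H,k)-\frac{n}{d+1}\Big|\le C\mu\log^3 d\qquad\text{for all }0\le k\le d.
\]
\end{theorem}

This falls short of Conjecture~\ref{conj}, since the error is not a constant. It rests on our second result, which needs no assumption on multiplicities.

\begin{theorem}\label{thm:cum}
Every $d$-regular multigraph on $n$ vertices has a spanning subgraph $H$ such that, for all $1\le k\le d$,
\[
\Big|\sum_{i<k}m(H,i)-\frac{kn}{d+1}\Big|\le \big(1+12\log(3d^2)\big)\min\{k,\,d+1-k\}.
\]
\end{theorem}

The factor $\min\{k,d+1-k\}$ is essential to our argument. A vertex of very small or very large degree can be adjusted in essentially one direction, so errors near the extreme degrees must be small before any correction is made.

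Theorem~\ref{thm:cum} builds on the potential function and the multi-star count of Ma and Xie. They adjust a whole multi-star at once, which overshoots when many leaves have the same degree. We adjust it one edge at a time, and prepare each step by a recursive adjustment that leaves the unfinished multi-star in place. To deduce Theorem~\ref{thm:main}, we correct the remaining error and send all side effects into a small set of vertices. Such sets are also used in \cite{MPS,Deng}. We spread the degrees in this set by an argument of Bang \cite{Bang}, following Deng \cite{Deng}.

Section~\ref{sec:prelim} contains notation and tools. Sections~\ref{sec:main} and~\ref{sec:cum} prove Theorems~\ref{thm:main} and~\ref{thm:cum}. In Section~\ref{sec:remarks} we disprove a conjecture of Ma and Xie. Logarithms are natural, and all implied constants are absolute.

\section{Irregularity vectors and local adjustments}\label{sec:prelim}

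\subsection{Irregularity vectors}
We need the irregularity vector of \cite{MX} for several sets of vertices at once. A \emph{class of degree $D$} in a multigraph $G$ is a set $W$ of vertices that all have degree $D$ in $G$. For a spanning subgraph $H$ and $0\le i\le D+1$, put
\[
b_{W,i}=b_{W,i}(H)=|\{v\in W:d_H(v)<i\}|-\frac{i|W|}{D+1},\qquad \varphi_{W,i}=\min\{i,D+1-i\}.
\]
Both quantities vanish for $i=0$ and $i=D+1$, and
\begin{equation}\label{eq:count}
|\{v\in W:d_H(v)=i\}|=\frac{|W|}{D+1}+b_{W,i+1}-b_{W,i}.
\end{equation}
Theorem~\ref{thm:cum} is the case $\ell=1$ of the following statement.

\begin{theorem}\label{thm:classes}
Let $W_1,\dots,W_\ell$ be disjoint classes of degree at most $d$ in a multigraph $G$. They need not cover $V(G)$. Then $G$ has a spanning subgraph $H$ with
\[
|b_{W,i}(H)|\le \big(1+12\ell\log(3\ell^2d^2)\big)\varphi_{W,i}
\]
for every $W\in\{W_1,\dots,W_\ell\}$ and every $i$.
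\end{theorem}

\subsection{Local adjustments}
A \emph{gate} is a pair $h=(W,i)$, where $W$ is one of the given classes, say of degree $D$, and $1\le i\le D$. We think of it as lying between the degrees $i-1$ and $i$. A \emph{flip} adds an edge of $G$ to $H$ or deletes one from $H$, so both ends move one step up or both move one step down. An end that belongs to a class crosses one gate $h$. This decreases $b_h$ by one if the step is up, and increases $b_h$ by one if the step is down.

\subsection{Rounding and separation}
A family of sets is \emph{laminar} if any two members are disjoint or nested. The incidence matrix of the union of two laminar families is totally unimodular \cite[Chapter 41]{Sch}, which gives the next lemma.

\begin{lemma}\label{lem:round}
Let $\mathcal A,\mathcal B$ be laminar families on a finite set $E$, and let $x\in[0,1]^E$. There is $x'\in\{0,1\}^E$ such that, for each $F\in\mathcal A\cup\mathcal B$, the sum of $x'$ over $F$ is the floor or the ceiling of the sum of $x$ over $F$.
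\end{lemma}

The following is a version of Bang's argument \cite{Bang}; compare \cite[Section 3]{Deng}.

\begin{lemma}\label{lem:bang}
Let $\Lambda$ be a symmetric matrix indexed by a finite set $S$, let $o\in\mathbb R^S$, and fix a partition of $S$. There is $y\in[0,1]^S$ such that $\pi=o+\Lambda y$ satisfies
\[
|\pi_s-\pi_t|\ge\frac{\Lambda_{ss}+\Lambda_{tt}-2\Lambda_{st}}{2|B|}
\]
whenever $s$ and $t$ are distinct elements of the same part $B$.
\end{lemma}

\begin{proof}
On each part $B$, let $y$ take each of the values $1/|B|,2/|B|,\dots,1$ once. Among these vectors choose one that maximizes $o\cdot y+\frac12y^{\mathsf T}\Lambda y$. Let $s,t\in B$ and $\delta=y_s-y_t>0$. Exchanging $y_s$ and $y_t$ changes the objective by
\[
-\delta(\pi_s-\pi_t)+\tfrac12\delta^2(\Lambda_{ss}+\Lambda_{tt}-2\Lambda_{st}).
\]
This is at most zero, and $\delta\ge1/|B|$.
\end{proof}

\section{Multigraphs of small multiplicity: Theorem~\ref{thm:main}}\label{sec:main}
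In this section we assume Theorem~\ref{thm:classes}. Let $G$ be as in Theorem~\ref{thm:main}, and put $q=n/(d+1)$. By \eqref{eq:count}, Theorem~\ref{thm:cum} gives the error $O(d\log d)$. This is enough if $d$ is bounded or $\mu>d/6$, so we assume that $d$ is large and $\mu\le d/6$. Set
\[
A=1+36\log(27d^2),\qquad K=3000\,\mu A\log d.
\]
Here $A$ is the constant in Theorem~\ref{thm:classes} for three classes. We shall obtain the error $O(K\log d)$. The first lemma does so when $n<10Kd$, since then $q\le10K$.

\begin{lemma}\label{lem:small}
If $n<10Kd$, then $G$ has a spanning subgraph $H$ with $m(H,k)\le160K+1$ for all $k$.
\end{lemma}

\begin{proof}
Let $M$ be the adjacency matrix of $G$. Apply Lemma~\ref{lem:bang} with a single part $V(G)$, with $o=0$ and with $\Lambda=\frac12(d\cdot\mathrm{Id}+M)$. Give each edge $uv$ the value $(y_u+y_v)/2$, so that the values at $v$ sum to $\pi_v$. Since $\Lambda_{uu}+\Lambda_{vv}-2\Lambda_{uv}=d-M_{uv}\ge d/2$, any two of these sums differ by at least $d/(4n)$.

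Orient the edges arbitrarily and apply Lemma~\ref{lem:round} to the out-stars and the in-stars. This gives a subgraph $H$ with $|d_H(v)-\pi_v|<2$ for all $v$. Hence $m(H,k)\le16n/d+1$.
\end{proof}

From now on $n\ge10Kd$. The proof has three steps.
\begin{enumerate}
\item We reserve edges between a set $P$ and a small set $S$, and apply Theorem~\ref{thm:classes} to the remaining edges.
\item We give fractional values to the reserved edges so that the vertices outside $S$ are evenly distributed.
\item We spread the vertices of $S$ without disturbing this distribution, and round.
\end{enumerate}

\subsection{Reserving edges}

\begin{lemma}\label{lem:reserve}
There are a partition $V(G)=S\cup P\cup U$, a set $R$ of edges between $S$ and $P$, an integer $w\ge1$ and a real number $r\ge d/(5\mu)>1$ with the following properties, where $D=d-w$ and $\rho=|P|/(D+1)$.
\begin{enumerate}[(i)]
\item Each vertex of $P$ meets exactly $w$ edges of $R$, and each vertex of $S$ meets between $r$ and $5r$ of them.
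\item $|S|\le2Kd$ and $8Ad\le\rho w\le11Kr$.
\item One of the following holds:
\begin{enumerate}[(a)]
\item $w=1$ and $r\le d/2$;
\item $U=\emptyset$, $r=d/5$ and $\max\{2\mu,100\}\le w\le d/20$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
The bound $\rho w\le11Kr$ follows from the other properties, because $|P|w\le5r|S|\le10Krd$ and $D+1\ge0.95d$.

Suppose first that $n\ge60Ad^2$, and put $r=\lfloor d/(2\mu)\rfloor\ge d/(3\mu)$. If $Y$ is a set of at most $n/3$ vertices, then some vertex outside $Y$ sends at most $d/2$ edges into $Y$, and so has at least $r$ distinct neighbours outside $Y$. We can therefore choose $\lceil8Ad^2/r\rceil$ vertex-disjoint stars with $r$ leaves greedily, since they use at most $18Ad^2$ vertices. Let $S$ be the set of centres and $P$ the set of leaves, and let $R$ contain one edge from each leaf to its centre. Then $w=1$, $\rho=|P|/d\ge8Ad$ and $|S|\le27A\mu d$. This gives (a).

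Now suppose that $n<60Ad^2$, and put $p=Kd/n$. Then $p\le1/10$ and $pd\ge50\mu\log d$. Include each vertex in $S$ independently with probability $p$. The number $e(v,S)$ of edges from $v$ to $S$ is a sum of independent variables in $[0,\mu]$ and has mean $pd$. By Chernoff's inequality it lies outside $[pd/2,3pd/2]$ with probability at most $2e^{-pd/(12\mu)}\le2d^{-4}$. Also $n<d^3$, and $|S|\le2Kd$ with probability at least $1/2$. So we can fix $S$ with $|S|\le2Kd$ and $pd/2\le e(v,S)\le3pd/2$ for every vertex $v$.

Let $P=V(G)\setminus S$ and $w=\lfloor pd/2\rfloor\ge0.45pd$. As $|P|\ge0.8n$, we have $\rho w\ge0.36Kd\ge8Ad$. Give each edge from $v\in P$ to $S$ the value $w/e(v,S)\ge0.3$. The values sum to $w$ at each vertex of $P$, and to at least $0.3\cdot0.85d$ at each vertex of $S$. Applying Lemma~\ref{lem:round} to the stars on the two sides gives a set $R$ satisfying (i) with $r=d/5$. This gives (b).
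\end{proof}

Form $G'$ from $G$ by deleting $R$ and attaching new pendant vertices to $S$ until its vertices again have degree $d$. In $G'$ the sets $P,U,S$ are classes of degrees $D,d,d$. Theorem~\ref{thm:classes} gives a spanning subgraph $H'$ of $G'$ with
\begin{equation}\label{eq:b}
|b_{W,i}|\le A\varphi_{W,i}\qquad\text{for }W\in\{P,U,S\}\text{ and all }i.
\end{equation}
Let $H_0$ be $H'$ with the new vertices removed, and write $z(v)=d_{H_0}(v)$. The final subgraph will be $H_0$ together with part of $R$.

For $s\in S$ we have $z(s)\le d_{H'}(s)\le z(s)+5r$. Thus, by \eqref{eq:b} and $Ad\le Kr$, every interval $L$ of length $r$ satisfies
\begin{equation}\label{eq:Sspread}
|\{s\in S:z(s)\in L\}|\le(6r+1)\frac{|S|}{d+1}+A(d+1)=O(Kr).
\end{equation}

\subsection{Correcting the degrees outside $S$}
Suppose that every reserved edge at $v\in P$ receives the value $\xi(v)\in[0,1]$. The \emph{position} of $v$ is then $\pi(v)=z(v)+w\xi(v)$. For $v\in U$ put $\pi(v)=z(v)$. We divide each vertex between the two integers nearest to its position and obtain the fractional counts
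\[
M_k=\sum_{v\in P\cup U}\max\{0,\,1-|\pi(v)-k|\}.
\]
For $v\in P$, let $\psi(v)=\min\{z(v)+1,\,D+1-z(v)\}$.

\begin{lemma}\label{lem:correct}
We can choose $\xi$ so that $M_k=q+O(K)$ for $0\le k\le d$, and
\begin{equation}\label{eq:margin}
\min\{\xi(v),1-\xi(v)\}\ge\frac1{40}\min\Big\{1,\frac{\psi(v)}r\Big\}\qquad\text{for all }v\in P.
\end{equation}
In case {\rm(a)}, $\xi(v)$ depends only on $z(v)$.
\end{lemma}

\begin{proof}
\emph{Case (a).} Define $\theta_i=\min\{1/2,i/r\}$ for $0\le i\le(d+1)/2$, and $\theta_i=1-\theta_{d+1-i}$ for the remaining $i\le d+1$. Consecutive values differ by at most $1/r$. For $1\le i\le d$, the number of $v\in P$ with $z(v)=i-1$ is $n_i=\rho+b_{P,i}-b_{P,i-1}$. Give these vertices the value $\xi=u_i/n_i$, where
\[
u_i=\rho\theta_i+b_{P,i}+b_{U,i}.
\]
They all have $\psi=\min\{i,d+1-i\}$. Put $\bar\theta=\min\{\theta_i,1-\theta_i\}=\min\{1/2,\psi/r\}\ge\psi/(2d)$. By \eqref{eq:b} and $\rho\ge8Ad$, each of $|b_{P,i}|$, $|b_{P,i-1}|$ and $|b_{U,i}|$ is at most $A\psi\le\rho\bar\theta/4$. Hence
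\[
u_i\ge\rho\bar\theta/2,\qquad n_i-u_i\ge\rho\bar\theta/2,\qquad \rho/2\le n_i\le2\rho,
\]
which proves \eqref{eq:margin}. Moreover,
\[
\sum_{k<i}M_k=\rho i+\frac{i|U|}{d+1}-\rho\theta_i
\]
for $1\le i\le d$, and this also holds for $i=0$ and $i=d+1$. Since $n=\rho d+|U|+|S|$, it follows that
\[
|M_k-q|\le\frac{\rho+|S|}{d+1}+\frac\rho r=O(K).
\]

\emph{Case (b).} List $P$ in nondecreasing order of $z$. For the $j$th vertex $v$, put
\[
\sigma(v)=\Big(j-\frac12\Big)\frac{d+1}{|P|},\qquad T(v)=\lfloor\sigma(v)\rfloor.
\]
Each value in $\{0,\dots,d\}$ is taken by $T$ on $\bar n+O(1)$ vertices, where $\bar n=|P|/(d+1)=q+O(K)$. To keep $\xi$ away from $0$ and $1$, we shift these targets slightly towards the middle. For $-1\le k\le d/2$, define
\[
\gamma_k=\min\Big\{\frac12,\ \frac{(k+1)w}d,\ \frac{(d/2-k)w}d\Big\},\qquad\gamma_{d-k}=-\gamma_k.
\]
Define $\xi(v)$ by $\pi(v)=T(v)+\gamma_{T(v)}$. Write $\gamma^+$ and $\gamma^-$ for the positive and negative parts of $\gamma$. Consecutive values of $\gamma$ differ by at most $w/d$, and $\bar nw/d\le\rho w/d=O(K)$. Therefore
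\[
M_k=\bar n\big(1-\gamma_k^+-\gamma_k^-+\gamma_{k-1}^++\gamma_{k+1}^-\big)+O(1)=q+O(K).
\]

It remains to prove \eqref{eq:margin}, which also shows that $\xi(v)\in[0,1]$. About $T$ we use only that it is an integer with $\sigma-1\le T\le\sigma$. This property and \eqref{eq:b} are preserved when $z,\sigma,T,\xi$ are replaced by $D-z$, $d+1-\sigma$, $d-T$, $1-\xi$. So we may assume that $z=z(v)\le D/2$.

Let $\lambda=w/(D+1)$. Then $w/d\le\lambda\le1/19$ and $A/\rho\le\lambda/8$. By \eqref{eq:b},
\[
(\rho-A)z<j-\tfrac12<(\rho+A)(z+1).
\]
As $\sigma=(j-\frac12)(1+\lambda)/\rho$, we obtain
\[
z\big(1+\tfrac34\lambda\big)<\sigma<(z+1)\big(1+\tfrac54\lambda\big).
\]
In particular $T\ge z$. Since $\lambda(z+1)\le w/2+1$, we also have
\[
w\xi=T-z+\gamma_T\le\tfrac58w+3\le\tfrac34w.
\]
If $\lambda z\ge3$, then $w\xi\ge\frac34\lambda z-\frac32\ge\frac14\lambda z\ge(z+1)w/(8d)$. If $\lambda z<3$, then $z<0.03d$, $T\le d/4$ and $(z+1)w/d<4$, so
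\[
w\xi\ge\gamma_T\ge\min\{1/2,(z+1)w/d\}\ge(z+1)w/(8d).
\]
In both cases $\psi(v)/(40r)\le\xi\le3/4$, as required.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}
Fix $\xi$ from Lemma~\ref{lem:correct}, and let $P_i=\{v\in P:i-1\le\pi(v)<i\}$. We divide $R$ into \emph{groups}. In case (a), a group consists of all reserved edges at one set $P_i$; it has $n_i\ge\rho/2\ge10r$ edges. In case (b), a group consists of the $w\ge2\mu$ reserved edges at one vertex of $P$. In either case, the edges of a group $g$ have a common value $\xi_g$, and each $s\in S$ meets $m_{sg}\le|g|/2$ of them.

Let $\eta_g=\min\{\xi_g,1-\xi_g\}$. Given $y\in[0,1]^S$, change the value of each edge $e\in g$ with end $s\in S$ to
\[
x_e=\xi_g+\eta_g\Big(y_s-\frac1{|g|}\sum_{t\in S}m_{tg}y_t\Big)\in[0,1].
\]
The sum over each group is unchanged. Each vertex of $P_i$ keeps its position in $[i-1,i]$, and these positions keep their sum. Hence the numbers $M_k$ do not depend on $y$.

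The positions $\pi_s=z(s)+\sum_{e\ni s}x_e$ of the vertices in $S$ have the form $o+\Lambda y$. The matrix $\Lambda$ is symmetric, its off-diagonal entries are nonpositive, and
\[
\Lambda_{ss}=\sum_g\eta_gm_{sg}\Big(1-\frac{m_{sg}}{|g|}\Big)\ge\frac{f_s}2,\qquad\text{where }f_s=\sum_g\eta_gm_{sg}.
\]
For any partition of $S$, Lemma~\ref{lem:bang} therefore gives a vector $y$ such that each part $B$ has at most
\begin{equation}\label{eq:part}
1+\frac{4|B|}{\min_{s\in B}f_s}
\end{equation}
positions in any interval of length $2$.

We choose the partition as follows. The \emph{scale} of $s\in S$ is the least $a\in\{1,2,4,\dots\}$ such that at least half of the reserved edges at $s$ lead to vertices with $\psi\le a$. At least $r/2$ of these edges lead to vertices with $\psi>a/2$, so \eqref{eq:margin} gives
\[
f_s\ge\min\{a,2r\}/160.
\]
By \eqref{eq:b}, at most $2(\rho+A)a\le4\rho a$ vertices of $P$ have $\psi\le a$. Hence at most $8\rho wa/r\le88Ka$ vertices of $S$ have scale $a$.

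For each $a<2r$, let the vertices of scale $a$ form one part. There are $O(\log d)$ such parts, and \eqref{eq:part} is $O(K)$ for each. Divide the remaining vertices according to $\lfloor z(s)/r\rfloor$. By \eqref{eq:Sspread}, the bound \eqref{eq:part} is $O(K)$ for these parts too. Since $z(s)\le\pi_s\le z(s)+5r$, only $O(1)$ of them have a position in any given interval of length $2$. Altogether, each such interval contains $O(K\log d)$ positions of $S$.

Finally, apply Lemma~\ref{lem:round} to $x$. The first family consists of the stars of $R$ at the vertices of $S$. The second consists of the stars at the vertices of $P$, together with their unions over each $P_i$. Let $H$ be $H_0$ with the edges rounded to $1$ added.

Each vertex of $P_i$ has degree $i-1$ or $i$ in $H$, and the number with degree $i$ is within $1$ of its fractional value. So $P\cup U$ contains $M_k+O(1)$ vertices of degree $k$. Each $s\in S$ has $|d_H(s)-\pi_s|<1$, so $S$ contains $O(K\log d)$ vertices of degree $k$. Therefore
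\[
m(H,k)=q+O(K\log d)=\frac n{d+1}+O(\mu\log^3d).
\]
This proves Theorem~\ref{thm:main}.\hfill$\square$

\section{General regular multigraphs: Theorem~\ref{thm:cum}}\label{sec:cum}
We now prove Theorem~\ref{thm:classes}. Choose a spanning subgraph $H^*$ that minimizes $\sum_h|b_h|$, where $h$ runs over all gates. Subject to this, list the numbers $|b_h|/\varphi_h$ in increasing order and make this list lexicographically as large as possible. This is a weighted form of the order used in \cite{MX}.

For $\alpha\ge0$, let
\[
I=\{h:|b_h(H^*)|>\alpha\varphi_h\},\qquad N=|I|.
\]
A gate $h\in I$ \emph{holds} $\lceil|b_h|-\alpha\varphi_h\rceil-1$ \emph{tokens}. This is the number of times that $|b_h|$ can be lowered by one while staying above $\alpha\varphi_h$. Let $\tau$ be the total number of tokens. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
For every $\alpha\ge0$ we have $\tau\le N(N+3)/2$.
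\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:classes} (assuming Lemma~\ref{lem:key}).]
Let $f(\alpha)=\sum_h\max\{0,|b_h(H^*)|-\alpha\varphi_h\}$. By the lemma, $f(\alpha)\le\tau+N\le3N^2$. The function $f$ is continuous and piecewise linear, with right derivative $-\sum_{h\in I}\varphi_h$. Each positive integer is the value of $\varphi$ at no more than $2\ell$ gates, so
\[
\sum_{h\in I}\varphi_h\ge\sum_{j=1}^N\frac j{2\ell}\ge\frac{N^2}{4\ell}\ge\frac{f(\alpha)}{12\ell}.
\]
Hence $f(\alpha)\le f(0)e^{-\alpha/(12\ell)}\le3\ell^2d^2e^{-\alpha/(12\ell)}$. For $\alpha=12\ell\log(3\ell^2d^2)$ this gives $f(\alpha)\le1$. Thus $|b_h(H^*)|\le(\alpha+1)\varphi_h$ for every gate $h$.
\end{proof}

For the rest of the section we fix $\alpha$ and suppose, for a contradiction, that
\begin{equation}\label{eq:many}
2\tau>N(N+3).
\end{equation}
We first show that every adjustment that uses a token merely moves it, and that suitable multi-stars always exist. We then use these multi-stars to force an adjustment of another kind.

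\subsection{Constructing multi-stars}
The \emph{good direction} of a gate $h\in I$ is up if $b_h(H^*)>0$, and down otherwise. A flip is \emph{legal} if one end, its \emph{source}, crosses in the good direction a gate of $I$ that holds a token. It is \emph{neutral} if, in addition, the other end crosses a gate of $I$ against its good direction.

A neutral flip moves one token from the first gate to the second. It preserves $\sum_h|b_h|$, and for $h\in I$ it preserves the sign of $b_h$ and the inequality $|b_h|>\alpha\varphi_h$. It does not affect gates outside $I$. A \emph{state} is a subgraph obtained from $H^*$ by neutral flips.

\begin{lemma}\label{lem:neutral}
In every state, every legal flip is neutral.
\end{lemma}

\begin{proof}
Consider a legal flip that is not neutral. Its source lowers $\sum_h|b_h|$ by one. If the other end crosses no gate, the sum has decreased. If it crosses a gate of $I$ in the good direction, it changes a positive number $x$ to $|x-1|<x+1$, and again the sum has decreased. This includes the case in which both ends cross the same gate.

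So the other end crosses a gate $g\notin I$, and by the minimality of the sum it raises $|b_g|$ by exactly one. Compare the resulting subgraph with $H^*$. The sums are equal, and in both subgraphs all gates of $I$ have $|b_h|/\varphi_h>\alpha$. Among the other ratios, which are at most $\alpha$ in $H^*$, one has increased and the rest are unchanged. The ordered list has therefore increased lexicographically, a contradiction.
\end{proof}

Let $X\subseteq I$, let $v$ be a vertex, and let $\sigma$ be one of the two directions. Read the gates that $v$ would cross, in order, if it kept moving in direction $\sigma$. We define two numbers, both zero if $v$ lies in no class.
\begin{itemize}
\item $p_X(v,\sigma)$ is the length of the longest initial segment consisting of gates of $X$ with good direction $\sigma$.
\item $q_X(v,\sigma)$ is the length of the longest initial segment consisting of gates of $X$ with good direction opposite to $\sigma$.
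\end{itemize}
A \emph{run} of $X$ is a maximal set of consecutive gates of one class that lie in $X$ and have the same good direction. The next computation is adapted from \cite[Lemma 3.6]{MX}.

\begin{lemma}\label{lem:runs}
In any state in which all tokens lie in $X$,
\[
\sum_{v,\sigma}\big(p_X(v,\sigma)-q_X(v,\sigma)\big)\ge2\tau-2|X|.
\]
\end{lemma}

\begin{proof}
Each nonzero term belongs to one run. Consider a run $(W,s+1),\dots,(W,t)$ with good direction up; the other case is symmetric. We omit $W$ from the notation, and write $\tau_i$ for the number of tokens at gate $i$.

A vertex of $W$ with degree $x\in[s,t]$ contributes $(t-x)-(x-s)$ through this run. By \eqref{eq:count} and summation by parts, the run contributes
\[
\sum_{x=s}^t(s+t-2x)(b_{x+1}-b_x)=2\sum_{i=s+1}^tb_i-(t-s)(b_s+b_{t+1}).
\]
Inside the run, $b_i\ge\alpha\varphi_i+\tau_i$. For $i\in\{s,t+1\}$ we have $b_i\le\alpha\varphi_i+1$. Indeed, either $b_i\le\alpha\varphi_i$, or $i$ is a gate of $I\setminus X$ and so holds no token. The concavity of $\varphi$ gives $2\sum_{i=s+1}^t\varphi_i\ge(t-s)(\varphi_s+\varphi_{t+1})$. Hence the run contributes at least $2\sum_{i=s+1}^t\tau_i-2(t-s)$. Now sum over all runs.
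\end{proof}

During the recursion, a set $Z$ of vertices will be held in place. The following definition limits the cost of doing so.

\begin{definition}
Let $X\subseteq I$ and $Z\subseteq V(G)$. The pair $(X,Z)$ is \emph{admissible} in a state if all tokens lie in $X$ and $Z=Z_1\cup Z_2$, where
\begin{enumerate}[(1)]
\item $|Z_1|\le N-|X|$;
\item each vertex of $Z_2$ is assigned to a gate of $I\setminus X$ that it would cross by taking one step in the good direction of that gate, and at most $N+1$ vertices are assigned to each gate.
\end{enumerate}
\end{definition}

\begin{definition}
An \emph{$(X,Z)$-star} with centre $c$ and direction $\sigma$ is a set $Q$ of edges at $c$, each of which can be flipped in direction $\sigma$, such that
\begin{enumerate}[(1)]
\item every other end $u$, called a \emph{leaf}, lies outside $Z$ and meets at most $p_X(u,\sigma)$ edges of $Q$;
\item $|Q|=1$ if $c\in Z$, and $|Q|=q_X(c,\sigma)+1$ otherwise.
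\end{enumerate}
\end{definition}

Note that $|Q|\le N+1$.

\begin{lemma}\label{lem:star}
If $(X,Z)$ is admissible in a state, then that state has an $(X,Z)$-star.
\end{lemma}

\begin{proof}
We first bound $\sum_{v\in Z}\sum_\sigma p_X(v,\sigma)$. A vertex of $Z_1$ contributes at most $|X|$. A vertex of $Z_2$ contributes nothing in the direction of its assigned gate. In the opposite direction it contributes either nothing or the length of a run that is adjacent to this gate and whose good direction points away from it. Each run arises in this way from at most one gate. The sum is therefore at most
\[
(N-|X|)|X|+(N+1)|X|\le N(N+1).
\]
By Lemma~\ref{lem:runs} and \eqref{eq:many},
\[
\sum_{u\notin Z}\sum_\sigma p_X(u,\sigma)>\sum_{c\in V(G)}\sum_\sigma q_X(c,\sigma).
\]
For each $\sigma$, let each $u\notin Z$ select $p_X(u,\sigma)$ of its edges that can be flipped in direction $\sigma$. It has enough such edges, since it has at least that many gates ahead of it. By the last inequality, for some $c$ and $\sigma$ more than $q_X(c,\sigma)$ edges at $c$ are selected by their other ends. A subset of these edges is an $(X,Z)$-star.
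\end{proof}

\subsection{Adjusting a multi-star one edge at a time}
An \emph{$(X,Z)$-move} is a neutral flip whose two ends lie outside $Z$ and whose two gates lie in $X$. Such moves preserve the admissibility of $(X,Z)$. An \emph{escape} from $(X,Z)$ is a legal flip that has its source outside $Z$ and is not an $(X,Z)$-move.

\begin{lemma}\label{lem:escape}
If $(X,Z)$ is admissible in a state, then some sequence of $(X,Z)$-moves, possibly empty, leads to a state with an escape from $(X,Z)$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. No admissible pair has $X=\emptyset$, because $\tau>0$.

Call a state \emph{reachable} if it can be obtained from the given one by $(X,Z)$-moves, and suppose that no reachable state has an escape. Using Lemma~\ref{lem:star}, choose a reachable state and an $(X,Z)$-star $Q$ in it with $|Q|$ as small as possible. Let $c$ be its centre. By symmetry we may assume that its direction is up. The gate directly above each leaf then lies in $X$ and has good direction up.

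\medskip
\noindent{\bf Claim.} In any reachable state in which $Q$ is still an $(X,Z)$-star, no gate directly above a leaf holds a token.

\medskip
Otherwise we can legally flip an edge $uc\in Q$, with the leaf $u$ as its source. This is not an escape, so it is an $(X,Z)$-move. Thus $c\notin Z$, and both $q_X(c,\mathrm{up})$ and $p_X(u,\mathrm{up})$ decrease by one. The remaining edges of $Q$ form a smaller $(X,Z)$-star. This contradiction proves the claim.

\medskip
Let $X'$ be $X$ with the gates directly above the leaves removed. Let $Z'$ be $Z$ together with $c$ and the leaves. Then $|X'|<|X|$, and by the claim all tokens lie in $X'$. Add $c$ to $Z_1$, and add each leaf to $Z_2$, assigning it to the gate directly above it. These gates had no vertices assigned before, and $|Q|\le N+1$. So $(X',Z')$ is admissible.

By induction, some sequence of $(X',Z')$-moves leads to a state with an escape from $(X',Z')$. These are also $(X,Z)$-moves, and they move neither $c$ nor a leaf, so $Q$ remains an $(X,Z)$-star. The escape from $(X',Z')$ has its source outside $Z'$, so its edge is not in $Q$. By our assumption it is an $(X,Z)$-move. Perform it, and let $v\notin Z$ be the end other than the source. The vertex $v$ crosses a gate of $X$ against its good direction and puts a token there. There are four cases.
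\begin{itemize}
\item \emph{$v\notin Z'$.} The flip is not an $(X',Z')$-move, so the gate crossed by $v$ lies in $X\setminus X'$. It is directly above a leaf, and $Q$ is still an $(X,Z)$-star. This contradicts the claim.

\item \emph{$v$ is a leaf.} The gate above $v$ had good direction up, so $v$ has moved down, across a gate of $X$ with good direction up. Thus $p_X(v,\mathrm{up})$ has increased, $Q$ is still an $(X,Z)$-star, and the gate now above $v$ holds a token. This again contradicts the claim.

\item \emph{$v=c$, and $c$ has moved up.} Then $q_X(c,\mathrm{up})$ has decreased by one. Omitting an edge of $Q$ gives a smaller $(X,Z)$-star, contrary to the choice of $Q$.

\item \emph{$v=c$, and $c$ has moved down.} The gate now above $c$ has good direction up and holds a token. Flipping any edge of $Q$ is then legal with source $c$. But the leaf also crosses its gate in the good direction, so this flip is not neutral. This contradicts Lemma~\ref{lem:neutral}.\qedhere
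\end{itemize}
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:key}.]
The pair $(I,\emptyset)$ is admissible in $H^*$. Under assumption \eqref{eq:many}, Lemma~\ref{lem:escape} gives a state with an escape from $(I,\emptyset)$. Such an escape is a legal flip that is not neutral, which contradicts Lemma~\ref{lem:neutral}. So \eqref{eq:many} is false.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Let $K_2^d$ denote two vertices joined by $d$ parallel edges. Ma and Xie proposed the following strengthening of Conjecture~\ref{conj}, and showed that it would imply the Faudree--Lehel conjecture.

\begin{conjecture}[Ma--Xie {\cite[Conjecture 5.1]{MX}}]\label{conj:MX}
There is a constant $c>0$ such that, for all $n,d\ge2$, every $d$-regular multigraph on $n$ vertices that does not contain $K_2^d$ has a spanning subgraph $H$ with $|m(H,k)-\frac n{d+1}|\le1+\frac cn$ for all $0\le k\le d$.
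\end{conjecture}

This is false, and $1+c/n$ cannot be replaced by any constant smaller than $2$.

\begin{proposition}
For every $d\ge2$ and every $n\ge6$ with $n\equiv2\pmod4$, there is a connected $d$-regular multigraph on $n$ vertices, not containing $K_2^d$, in which every spanning subgraph has two vertices of equal degree. In particular, Conjecture~\ref{conj:MX} is false.
\end{proposition}

\begin{proof}
Take a cycle of length $n$ and replace every second edge by $d-1$ parallel edges. The other $n/2$ edges are arranged cyclically and their number is odd. So in any spanning subgraph $H$, two consecutive ones are both present or both absent. The two ends of the bundle between them have the same degree $k$ in $H$. Hence $m(H,k)-\frac n{d+1}\ge2-\frac n{d+1}$, which exceeds $1+c/n$ when $n>2c$ and $d\ge2n$.
\end{proof}

The example has multiplicity $d-1$. The application to irregularity strength in \cite{MX} involves only multigraphs of multiplicity at most $d/2$, and the example says nothing about those.

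The factor $\mu$ in Theorem~\ref{thm:main} comes from the size of $S$: a vertex of $S$ may have only $d/\mu$ neighbours whose degrees it can help to correct. We know of no reason why this factor or the logarithms should be necessary, and it is natural to ask whether an absolute constant suffices for all regular multigraphs. Finally, the recursion in Lemma~\ref{lem:escape} may take exponentially many steps. It would be interesting to prove Theorem~\ref{thm:cum} by an algorithm that is polynomial in both $n$ and $d$.

\end{document}
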